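# A short proof of Franzen's presentation of the Chow rings of smooth models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franzen proved that the Chow groups of smooth models of quiver moduli form a cyclic module over the semistable Chow–Hall algebra, with relations given by the Euler classes of the framing. We give a one-page proof, valid with integer coefficients. It uses neither Harder–Narasimhan strata nor the general push-forward lemma of Franzen and Reineke. Instead, we lift each cycle on the unstable locus directly, by taking a destabilizing subrepresentation of least dimension.

## 1. The theorem

We work over $\mathbb C$. We write $A_G(Y)$ for the direct sum of the equivariant Chow groups of $Y$ [EG], with integer coefficients. It is a ring when $Y$ is smooth.

Fix a finite quiver $Q$, a linear form $\theta:\mathbb Q^{Q_0}\to\mathbb Q$, a slope $\mu\in\mathbb Q$ and a framing vector $n\in\mathbb N^{Q_0}$. Loops and oriented cycles are allowed. Put
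$$|d|=\sum_i d_i,\qquad \sigma(d)=\theta(d)-\mu|d|,\qquad \Gamma_\mu=\{d\in\mathbb N^{Q_0}:\sigma(d)=0\}.$$
For a representation $U$, the symbols $|U|$ and $\sigma(U)$ refer to its dimension vector.

For $d\in\Gamma_\mu$, the group $G_d=\prod_i GL_{d_i}$ acts on
$$R_d=\bigoplus_{\alpha:i\to j}\operatorname{Hom}(\mathbb C^{d_i},\mathbb C^{d_j})\qquad\text{and}\qquad F_d=\bigoplus_i\operatorname{Hom}(\mathbb C^{n_i},\mathbb C^{d_i}).$$
A representation $M\in R_d$ is *semistable* if $\sigma(U)\le 0$ for every subrepresentation $U$. Let $X_d\subset R_d$ be the open set of semistable representations.

**Smooth models.** A *witness* for a pair $(M,f)\in X_d\times F_d$ is a subrepresentation $U\subsetneq M$, possibly zero, such that
$$\sigma(U)=0\qquad\text{and}\qquad \operatorname{im}f\subset U.$$
The pair is *stable* if it has no witness. This is the stability of Engel and Reineke [ER, Proposition 3.3]; Remark 1 checks the equivalence. The stable pairs form an open set $\hat X_d$, and $\hat X_d/G_d$ is the *smooth model*. Put
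$$\mathcal A_d=A_{G_d}(X_d),\qquad \hat{\mathcal A}_d=A_{G_d}(\hat X_d)=A(\hat X_d/G_d).$$
Let $\phi_d:\mathcal A_d\to\hat{\mathcal A}_d$ be the pull-back along $(M,f)\mapsto M$.

**The Hall product.** We recall the definition from [KS, F2]. Let $d=p+q$ with $p,q\in\Gamma_\mu$, and let
$$W_p=\{(M,U): M\in X_d,\ U\subset M\text{ a subrepresentation of dimension vector }p\}.$$
This is closed in $X_d\times\prod_i\operatorname{Gr}(p_i,d_i)$, so the projection $\pi_p:W_p\to X_d$ is projective.

We have $W_p=G_d\times^P T$, where $P\subset G_d$ and $T\subset X_d$ consist of the block upper triangular elements. Such a representation is semistable exactly when its two diagonal blocks are, so $T$ is a vector bundle over $X_p\times X_q$. The product is defined using the pull-back isomorphisms
$$A_{G_p\times G_q}(X_p\times X_q)\cong A_{G_p\times G_q}(T)\cong A_P(T)\cong A_{G_d}(W_p).\tag{1}$$
These are ring isomorphisms. They match the Chern classes of $\mathbb C^{q_i}$ with those of the bundle on $W_p$ with fibre $M_i/U_i$. For $a\in\mathcal A_p$ and $b\in\mathcal A_q$, let $a\boxtimes b$ be the image of the exterior product under (1). By definition,
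$$a*b=\pi_{p*}(a\boxtimes b).$$

Finally, let
$$e_q=c_{\rm top}(F_q)=\prod_i c^{G_q}_{q_i}(\mathbb C^{q_i})^{n_i}\in\mathcal A_q .$$
Juxtaposition denotes the intersection product.

> **Theorem.** For every $d\in\Gamma_\mu$, the map $\phi_d$ is surjective, and
> $$\ker\phi_d=\sum_{\substack{p,q\in\Gamma_\mu,\ q\neq0\\ p+q=d}}\mathcal A_p*(e_q\,\mathcal A_q).$$

Summing over $d$ and tensoring with $\mathbb Q$ gives the main theorem of [F2] (Theorem 3.2 of the 2015 preprint).

## 2. Earlier proofs and what is new

Franzen first treated the loop quivers [F1, Theorem 3.6]. I know two routes to the general theorem in the literature. In both, the main task is to show that every class supported on the unstable locus comes from a variety of destabilizing subrepresentations.

* **Franzen's proof** [F2] determines the Harder–Narasimhan strata of the framed quiver over $X_d$. It computes their closures and shows that these are unions of strata. It then runs an induction over Harder–Narasimhan types, with an exact sequence for a proper modification at each stage.

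* **The method of Franzen and Reineke** [FR, §8] is the shorter route. Their Theorem 8.1 presents the rational Chow ring of the semistable locus of any quiver, and the argument can be applied to framed pairs. Its key ingredient is a general lemma, which they prove by Noether normalization: a proper surjection induces a surjection on rational Chow groups. That lemma is false over $\mathbb Z$, even for the maps occurring here (Remark 3).

Jindal and Lim [JL] have recently proved an analogous presentation for the homology of punctual Quot schemes of curves.

**What is new** is the proof in §4, and specifically the way its Step 2 handles the main task. Given a subvariety of the unstable locus, we choose the dimension vector of the witnesses to be as small as possible. The variety of witnesses is then already generically one-to-one over that subvariety.

Compared with [F2], this removes the stratification, the closure relations and the induction. Compared with [FR], it removes the key lemma, because there are no positive-dimensional generic fibres to cut down and no degrees to divide by. The gain over [FR] is the smaller of the two, but it also preserves integer coefficients.

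The other ingredients are not new. Excision and the Euler class computation appear in [F2]. So does the smallest witness, which is used there to identify the Harder–Narasimhan filtration. Computing Chow groups by lifting subvarieties birationally is the standard technique of envelopes; see [Fu, §18.3] and [V].

## 3. Standard facts

In each degree, $A_G(Y)$ is an ordinary Chow group of $(Y\times\Omega)/G$, for a suitable free open subset $\Omega$ of a representation of $G$. For $G=G_d$ one can take the tuples of surjections $\mathbb C^N\to\mathbb C^{d_i}$, with $N\gg0$. Since $G_d$ is connected, $A_{G_d}(Y)$ is spanned by the classes $[V]$ of invariant irreducible closed subsets $V\subset Y\times\Omega$.

We use four textbook facts, in their equivariant form [EG, §2].

**(A)** For $Z\subset Y$ closed and invariant, the sequence $A_G(Z)\to A_G(Y)\to A_G(Y\setminus Z)\to0$ is exact [Fu, Proposition 1.8].

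**(B)** Pull-back to a vector bundle is an isomorphism [Fu, Theorem 3.3]. Like any flat pull-back, it commutes with proper push-forward in a fibre square [Fu, Proposition 1.7].

**(C)** Let $\iota:K\hookrightarrow B$ be a subbundle of a vector bundle on $Y$, with projections $\kappa:K\to Y$ and $\beta:B\to Y$. Then
$$\iota_*\kappa^*\gamma=\beta^*\big(c_{\rm top}(B/K)\cap\gamma\big)\qquad\text{for }\gamma\in A_G(Y).$$
Indeed, over each subvariety of $Y$, the subbundle $K$ is the zero scheme of a regular section of $\beta^*(B/K)$ [Fu, Proposition 14.1].

**(D)** If $G$ is a product of general linear groups, then the ring $A_G(\mathrm{pt})$ is generated by the Chern classes of the standard representations. Here $\Omega/G$ is a product of Grassmannians; see [EG, §3.2].

## 4. Proof of the theorem

Fix $d$ and write $G=G_d$. The index $p$ runs over the finitely many elements of $\Gamma_\mu$ with $p\le d$ and $p\ne d$, and $q=d-p$. Let
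$$K_p=\{(M,U,f)\in W_p\times F_d:\ \operatorname{im}f\subset U\}.$$
This is a subbundle of $W_p\times F_d$. The projections form a commutative square
$$\begin{array}{ccc}
K_p&\xrightarrow{\ \rho_p\ }&X_d\times F_d\\
{\scriptstyle\kappa}\big\downarrow&&\big\downarrow{\scriptstyle\tau}\\
W_p&\xrightarrow{\ \pi_p\ }&X_d .
\end{array}$$
The map $\rho_p$ is projective. Its fibre over $(M,f)$ is the set of witnesses of dimension vector $p$.

**Step 1. Excision.** The complement of $\hat X_d$ in $X_d\times F_d$ is $Z=\bigcup_p\rho_p(K_p)$. By (A) and (B), $\phi_d$ is surjective, and the isomorphism $\tau^*$ identifies $\ker\phi_d$ with the image of $A_G(Z)$.

**Step 2. The maps $\rho_{p*}:A_G(K_p)\to A_G(Z)$ are jointly surjective.** If $U$ and $U'$ are witnesses for $(M,f)$, then so is $U\cap U'$. Indeed,
$$\sigma(U\cap U')+\sigma(U+U')=\sigma(U)+\sigma(U')=0,$$
and both terms on the left are $\le0$, so both vanish.

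Let $V\subset Z\times\Omega$ be invariant, irreducible and closed, and write $\rho_p$ also for $\rho_p\times\mathrm{id}_\Omega$. The finitely many closed sets $\operatorname{im}\rho_p$ cover $V$, so one of them contains $V$. Choose such a $p$ with $|p|$ least.

A general point of $V$ then has a witness of dimension vector $p$, and none of smaller total dimension. This witness is unique, since two different ones would intersect in a smaller one. Hence an irreducible component $V'$ of $\rho_p^{-1}(V)$ dominating $V$ maps to $V$ generically injectively. In characteristic zero, such a map has degree one. The component $V'$ is invariant because $G$ is connected, and $\rho_{p*}[V']=[V]$.

**Step 3. The Euler class.** The quotient bundle $(W_p\times F_d)/K_p$ has fibre $\bigoplus_i(M_i/U_i)^{\oplus n_i}$, so its top Chern class is $1\boxtimes e_q$. The map $\rho_p$ is the inclusion $K_p\subset W_p\times F_d$ followed by $\pi_p\times\mathrm{id}$. Therefore (C) and (B) give
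$$\rho_{p*}\kappa^*\gamma=\tau^*\pi_{p*}\big((1\boxtimes e_q)\cap\gamma\big)\qquad\text{for }\gamma\in A_G(W_p).$$
Since $\kappa^*$ and $\tau^*$ are isomorphisms, Steps 1 and 2 yield
$$\ker\phi_d=\sum_p\pi_{p*}\big((1\boxtimes e_q)\cap A_G(W_p)\big).\tag{2}$$

**Step 4. Generators.** The variety $X_p\times X_q$ is open in a representation of $G_p\times G_q$. By (A), (B) and (D), its equivariant Chow ring is generated by the Chern classes of the $\mathbb C^{p_i}$ and the $\mathbb C^{q_i}$. By (1), the classes $a\boxtimes b$ therefore span $A_G(W_p)$. Finally,
$$\pi_{p*}\big((1\boxtimes e_q)\cap(a\boxtimes b)\big)=a*(e_q\,b),$$
so (2) is the asserted formula. $\qquad\blacksquare$

## 5. Remarks

**1. Agreement with the definition by a framed quiver.** In [ER] and [F2], a pair $(M,f)\in R_d\times F_d$ is viewed as a representation of a quiver with one extra vertex. That vertex has dimension $1$ and weight $\mu+\varepsilon$, for a small $\varepsilon>0$.

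Subtract $\mu$ from all slopes. The pair then has slope $s=\varepsilon/(|d|+1)$. Its nonzero proper subrepresentations are of two kinds:

* $(U,0)$ with $0\ne U\subset M$, of slope $\sigma(U)/|U|$. For small $\varepsilon$, this is less than $s$ exactly when $\sigma(U)\le0$.
* $(U,\mathbb C)$ with $\operatorname{im}f\subset U\subsetneq M$, of slope $(\sigma(U)+\varepsilon)/(|U|+1)$. For small $\varepsilon$, this is less than $s$ exactly when $\sigma(U)<0$.

So the pair is stable in their sense exactly when $M$ is semistable and there is no witness.

**2. The map $\phi=\bigoplus_d\phi_d$ is a homomorphism of modules.** In [F2], the action of $a\in\mathcal A_p$ on $m\in\hat{\mathcal A}_q$ is defined by pulling $a\times m$ back to $W_p\times_{X_d}\hat X_d$ and pushing forward to $\hat X_d$. For $m=\phi(b)$, the class being pushed forward is the pull-back of $a\boxtimes b$ from $W_p$. Base change along the flat map $\hat X_d\to X_d$ gives $a*\phi(b)=\phi(a*b)$.

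**3. Why the least $p$ matters.** Take the quiver with one vertex and one loop, with $\theta=0$, $\mu=0$, $n=1$ and $d=2$. The smooth model is $\mathbb A^2$. So $\ker\phi_2$ is the positive-degree part of $\mathcal A_2=\mathbb Z[x_1,x_2]^{S_2}$.

Here $K_1\to Z$ is already surjective. By the shuffle formula [KS, Theorem 2], it contributes the classes
$$x^a*x^b=x_1^ax_2^b+x_1^bx_2^a\qquad(a\ge0,\ b\ge1).$$
In degree two these are $x_1^2+x_2^2$ and $2x_1x_2$. They miss $x_1x_2$, the class of the locus $f=0$. The variety $K_1$ covers this locus with degree two, because a general $2\times2$ matrix has two eigenlines. Step 2 chooses $p=0$ instead and lifts the locus with degree one.

**4. Quivers with relations.** Steps 1–3 do not use smoothness. They apply unchanged over any invariant locally closed subscheme $S\subset X_d$, such as the representations satisfying given relations. Put $\hat S=(S\times F_d)\cap\hat X_d$. We obtain the exact sequence
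$$\bigoplus_p A_G(\pi_p^{-1}S)\longrightarrow A_G(S)\longrightarrow A_G(\hat S)\longrightarrow0,$$
whose first map sends $\gamma$ in the $p$-th summand to $\pi_{p*}\big((1\boxtimes e_q)\cap\gamma\big)$.
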